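\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{thmtools,thm-restate}
\usepackage[ruled,vlined,linesnumbered]{algorithm2e}
\usepackage{hyperref}

\newcommand{\bypass}{\textnormal{BYPASS}}
\newcommand{\network}{\mathcal{N}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}

\title{Minimum Chain Cover in Almost Linear Time\\ Using Only Adjacency Lists}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
The vertices of a directed acyclic graph (DAG) $G=(V,E)$ of width $k$ can be covered by $k$ chains and no fewer. Such a minimum chain cover (MCC) can be found with one maximum flow computation and $O((|V|+|E|)\log k)$ additional deterministic time [C\'aceres, ICALP 2023]. The known proof recovers the chains from the flow with an augmented mergeable dictionary, and imports the amortized analysis of that data structure.

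We give a short, self-contained proof of the same theorem. Apart from the call to the flow solver, the algorithm only edits adjacency lists.

It repeats a single step, the classical splitting-off: flow along $u\to v\to w$ is sent directly from $u$ to $w$. If vertices of small degree are treated first, then after $\lceil\log_2 k\rceil+1$ linear-time rounds every vertex carries exactly one unit of flow. At that point the flow is itself an MCC.
\end{abstract}

\section{Introduction}

A \emph{chain} of a DAG $G=(V,E)$ is a sequence of vertices, each of which reaches the next. The \emph{minimum chain cover} (MCC) problem asks for the fewest chains that together contain all vertices. Their number $k$ is the \emph{width} of $G$, and by Dilworth's theorem~\cite{dilworth} it is also the largest size of an antichain. Small chain covers are used, for example, in reachability indexes~\cite{jagadish}.\\

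\par{\noindent\textbf{The history of MCC.}} Fulkerson~\cite{fulkerson} solved the problem by bipartite matching on the transitive closure. The closure can be avoided by covering $G$ with $k$ \emph{paths}, which is a minimum flow problem~\cite{ntafos}. This formulation led to algorithms taking $O(k(|V|+|E|)\log|V|)$ time~\cite{makinen} and $O(k^2|V|+|E|)$ time~\cite{sparsifying,parameterized}. The paths may overlap, however, and their total length can be $\Omega(k|V|)$. Thus a fast flow solver is not enough: one also has to find the chains without listing the paths. Kogan and Parter~\cite{kogan22,kogan23} used reachability shortcuts and minimum-cost flow to obtain the bounds $\widetilde{O}(|E|+|V|^{3/2})$ and $\widetilde{O}(\sqrt{k}|V|+|E|^{1+o(1)})$.\\

\par{\noindent\textbf{The state-of-the-art for MCC.}} C\'aceres~\cite{caceres} showed that MCC costs little more than one \emph{maximum flow} (MF) computation, whose running time is denoted by $T_{MF}(|E|)$.

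\begin{restatable}[C\'aceres]{theorem}{mainTheorem}\label{thm:main}
An MCC of a DAG $G=(V,E)$ of width $k$ can be found in $O(T_{MF}(|E|)+(|V|+|E|)\log k)$ time. The algorithm calls an MF solver once, as a black box, and all its other steps are deterministic.
\end{restatable}

An exact maximum flow in a network with $m$ edges and polynomially bounded integer capacities can be computed in $m^{1+o(1)}$ time~\cite{chen}, even deterministically~\cite{brand}. Hence Theorem~\ref{thm:main} solves MCC in $(|V|+|E|)^{1+o(1)}$ time.

The proof in~\cite{caceres}, which is to our knowledge the only published one, moves sets of chain indices along the flow in topological order. These sets must be united and split by size. To do so quickly, it extends the trie-based \emph{mergeable dictionaries} of Karczmarz~\cite{karczmarz} with leaf counters and a selection operation, and then invokes their potential function analysis. One could substitute balanced trees with split and concatenation, or trace the flow with dynamic trees~\cite{sleator}, but the logarithmic bound would still be borrowed from a data structure.

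In this paper we prove Theorem~\ref{thm:main} with no index sets, trees or potential function, and without a topological sort. We reroute the flow around each vertex until a single unit passes through it. The running time follows from the fact that a graph with $m$ edges has at most $2m/d$ vertices of degree above $d$. The proof takes nothing from the literature except the MF solver named in the statement.\\

\par{\noindent\textbf{Splitting-off.}} Replacing two edges $(u,v)$ and $(v,w)$ by $(u,w)$ is a classical operation, used for instance to turn flows into transportation maps~\cite{khesin}. The closest earlier work is that of Babenko and Karzanov~\cite[Section~5]{babenko}. They decompose a flow with $O(1)$ sources and sinks into one-source-one-sink flows in $O(|E|\log(2+|V|^2/|E|))$ time, by eliminating vertices of small degree through splitting-off and then restoring them in reverse order. The counting idea that we use appears there: splitting-off a vertex does not increase the number of edges, so a vertex of small degree is always available.

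Our contribution is to show that this idea proves Theorem~\ref{thm:main}, with two adjustments. First, we leave one unit of flow at each vertex, so that the chains appear without any restoration. Second, degrees in an acyclic integral flow of size $k$ never exceed $2k$, so that a doubling threshold on the degree needs only $O(\log k)$ rounds.

Section~\ref{sec:bypass} turns a flow into chains. Section~\ref{sec:mcc} obtains that flow from the MF solver by the standard reduction, which we prove for completeness.

\section{Notation and preliminaries}\label{sec:preliminaries}

\par{\textbf{Graphs.}} We write $u\prec v$ if $u\neq v$ and $G$ has a path from $u$ to $v$. As $G$ is acyclic, $\prec$ is a strict partial order, and a chain is a sequence $v_1\prec\dots\prec v_r$. We extend $\prec$ by two new vertices, a least element $s$ and a greatest element $t$. A \emph{chain decomposition} is a partition of $V$ into chains. Deleting repeated vertices from an MCC gives a chain decomposition with $k$ chains. Inside $O(\cdot)$, logarithms are taken to be at least $1$.\\

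\par{\noindent\textbf{Flows.}} As in~\cite{caceres}, flows are integral, and $T_{MF}(|E|)$ bounds the time to find a maximum flow in a network with $O(|E|)$ edges and integer capacities at most $|V|$.

A \emph{covering flow} $f$ is a directed multigraph on $V\cup\{s,t\}$, with a positive integer weight $f(e)$ on each edge $e$, such that:
\begin{itemize}
    \item[--] every edge $(u,w)$ satisfies $u\prec w$;
    \item[--] at every $v\in V$ the total entering weight equals the total leaving weight, and this common value, the \emph{load} $\ell(v)$, is at least $1$.
\end{itemize}
Its \emph{size} $|f|$ is the total weight leaving $s$. We write $\deg(v)$ for the number of edges of $f$ entering or leaving $v$. Every $v\in V$ satisfies
\begin{equation}\label{eq:degree}
    2\le\deg(v)\le 2\ell(v)\le 2|f|.
\end{equation}
The first two inequalities hold because loads and weights are positive integers. For the third, the set $\{u\mid u\prec v\}$ contains $s$ but not $t$, and no edge enters it. By conservation, the edges leaving this set have total weight $|f|$, and they include all edges entering $v$.\\

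\par{\noindent\textbf{Data structures.}} A covering flow is stored in doubly linked lists of entering and leaving edges, along with the degree and load of each vertex. Parallel edges are kept separate. Picking an edge that enters or leaves a given vertex, deleting that edge, and inserting a new edge each take constant time.

\section{Chains from a flow with BYPASS}\label{sec:bypass}

A covering flow in which all loads are $1$ consists of disjoint chains, so our goal is to lower every load to $1$. The procedure \bypass{} in Algorithm~\ref{alg:chains} does this for one vertex.

\begin{algorithm}[t]
\DontPrintSemicolon
\SetKwProg{Proc}{Procedure}{:}{}
\KwIn{A covering flow $f$ of $G$.}
\KwOut{A chain decomposition of $G$ with at most $|f|$ chains.}\vspace{0.5em}
\For{$j\gets 0$ \KwTo $\lceil\log_2|f|\rceil$}{
    \For{$v\in V$ in any order}{
        \lIf{$\ell(v)>1$ and $\deg(v)\le 2^{j+1}$}{\bypass$(v)$}
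    }
}
\Return the paths of $f$ that remain after deleting $s$ and $t$\;
\BlankLine
\Proc{\bypass$(v)$}{
    \While{$\ell(v)>1$}{
        Pick any edges $a=(u,v)$ and $b=(v,w)$ of $f$\;
        $\delta\gets\min\{f(a),\,f(b),\,\ell(v)-1\}$\;
        Subtract $\delta$ from $f(a)$, $f(b)$ and $\ell(v)$\;
        Delete each of $a,b$ whose weight is now $0$\;
        Insert a new edge $(u,w)$ of weight $\delta$\;
    }
}
\caption{\label{alg:chains}Turning a covering flow into chains. Degrees and loads always refer to the current flow.}
\end{algorithm}

\begin{lemma}\label{lemma:bypass}
Let $v\in V$ have degree $d$ in a covering flow. Then \bypass$(v)$ takes $O(d)$ time and produces a covering flow of the same size, with $\ell(v)=1$ and with at most one more edge than before. Every other vertex of $V$ keeps its load, and its degree does not decrease.
\end{lemma}
\begin{proof}
Consider one iteration. The new edge is allowed, since $u\prec v\prec w$. The total weights leaving $u$ and entering $w$ are unchanged, while those entering and leaving $v$ both drop by $\delta$ and stay at least $1$. So we still have a covering flow of the same size, and only the load of $v$ has changed. Each of $u$ and $w$ gains one edge and loses at most one.

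In every iteration but the last we have $\delta<\ell(v)-1$, so $\delta=\min\{f(a),f(b)\}$ and an edge at $v$ is deleted. No edge at $v$ is ever inserted, and $v$ still has edges at the end, so there are at most $d$ iterations. Each iteration inserts one edge, so only the last can increase the number of edges.
\end{proof}

The order of the calls matters, because a vertex hands its edges to its neighbors. Suppose that $k$ edges of weight $1$ enter a long path of weight $k$, as in~\cite[Figure~1]{caceres}. In topological order, each vertex of the path would inherit $k$ edges and cost $\Omega(k)$ time. Algorithm~\ref{alg:chains} therefore postpones vertices of large degree until few vertices are left to treat.

\begin{lemma}\label{lemma:chains}
Given a covering flow $f$ with $m$ edges, Algorithm~\ref{alg:chains} returns a chain decomposition of $G$ with at most $|f|$ chains in $O(m\log|f|)$ time.
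\end{lemma}
\begin{proof}
Call $v\in V$ \emph{active} while $\ell(v)>1$, and call iteration $j$ of the outer loop \emph{round} $j$. Every vertex of $V$ has a leaving edge, so $|V|\le m$. By Lemma~\ref{lemma:bypass}, each vertex is bypassed at most once, and hence between calls the flow has at most $m+|V|\le 2m$ edges.

A vertex that is still active after round $j$ had degree above $2^{j+1}$ when it was examined in that round, and its degree has not decreased since. By~\eqref{eq:degree}, no vertex is active after the last round. It also follows that at the start of round $j$ all active vertices have degree above $2^j$; for $j=0$ this is~\eqref{eq:degree}. The degrees sum to at most $4m$, so there are at most $4m/2^j$ such vertices. Each call in round $j$ takes $O(2^{j})$ time. Thus every round takes $O(m)$ time, and there are $\lceil\log_2|f|\rceil+1$ rounds.

At the end all loads are $1$, so every $v\in V$ has exactly one entering and one leaving edge. Since the edges follow $\prec$, deleting $s$ and $t$ leaves disjoint paths that cover $V$, and each of them is a chain of $G$. The first vertex of each path was entered from $s$, so there are at most $|f|$ of them.
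\end{proof}

\section{A simple almost linear time algorithm for MCC}\label{sec:mcc}

It remains to find a covering flow of size at most $k$. We use Fulkerson's matching network~\cite{fulkerson}, with edges $(v^i,v^o)$ that take the place of the transitive closure. This is a form of the known reduction from path covers to flows~\cite{ntafos,sparsifying}.

The network $\network$ has a source $s$, a sink $t$, and two vertices $v^i,v^o$ for each $v\in V$. Its $|E|+3|V|$ edges are:
\begin{itemize}
    \item[--] $(s,v^o)$ and $(v^i,t)$ for each $v\in V$, with capacity $1$;
    \item[--] $(v^i,v^o)$ for each $v\in V$, and $(u^o,v^i)$ for each $(u,v)\in E$, with capacity $|V|$.
\end{itemize}

\begin{lemma}\label{lemma:flow}
A maximum flow $g$ of $\network$ gives, in $O(|V|+|E|)$ time, a covering flow $f$ with $|f|\le k$ and at most $|E|+2|V|$ edges.
\end{lemma}
\begin{proof}
For $(u,v)\in E$ and for $v\in V$, respectively, set
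\[
    f(u,v)=g(u^o,v^i),\qquad f(s,v)=1-g(v^i,t),\qquad f(v,t)=1-g(s,v^o),
\]
and omit the edges of weight $0$. Conservation of $g$ at $v^i$ shows that the weight entering $v$ is $g(v^i,v^o)+1$. Conservation at $v^o$ shows the same for the weight leaving $v$. So $f$ is a covering flow, and $|f|=|V|-|g|$, where $|g|$ is the value of $g$.

Now fix a chain decomposition with $k$ chains. It has $|V|-k$ pairs $u\prec w$ of consecutive vertices. For each pair take a path $u=x_0,x_1,\dots,x_r=w$ of $G$, and send one unit of flow along $s,x_0^o,x_1^i,x_1^o,\dots,x_r^i,t$ in $\network$. A vertex is first in at most one pair and second in at most one pair, so the unit capacities are respected. So are the others, as fewer than $|V|$ units are sent. Hence $|g|\ge|V|-k$, that is, $|f|\le k$.
\end{proof}

\mainTheorem*
\begin{proof}
An isolated vertex forms a chain of its own in every cover, so we output these chains and remove their vertices. If any vertices remain, then $|V|\le 2|E|$ and $\network$ has at most $7|E|$ edges. We compute a maximum flow of $\network$ in $T_{MF}(|E|)$ time, convert it into a covering flow by Lemma~\ref{lemma:flow}, and run Algorithm~\ref{alg:chains}. By Lemma~\ref{lemma:chains}, this takes $O((|V|+|E|)\log k)$ time and covers $V$ with at most $k$ chains, which is the minimum.
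\end{proof}

The same algorithm also recovers the general tool of~\cite[Corollary~2]{caceres}, which applies to flows that need not be minimum or cover the graph.

\begin{corollary}
Let $f$ be a nonzero integral flow from a source $s$ to a sink $t$ of a DAG, given by its $m$ edges of positive flow. In $O(m\log|f|)$ time we can find $|f|$ disjoint, possibly empty, chains with the following property. They arise from some decomposition of $f$ into $|f|$ unit paths by deleting $s$, $t$, and all but one occurrence of every other vertex.
\end{corollary}
\begin{proof}
View $f$ as a covering flow of the DAG formed by its edges, with $s$ and $t$ deleted, and run Algorithm~\ref{alg:chains}. The final flow consists of $|f|$ unit $st$-paths. Their interiors are the returned chains, or are empty for paths along an edge $(s,t)$. To see that these chains have the property, imagine undoing the iterations of \bypass{} in reverse order. Each time, reinsert $v$ into the $\delta$ paths that use the new edge $(u,w)$. This only adds occurrences of vertices to paths, and it ends with a decomposition of the original flow.
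\end{proof}

\end{document}
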